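\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathfrak T}
\newcommand{\Tc}{\mathcal T_c}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathbf U}
\newcommand{\VV}{\mathbb V}
\newcommand{\D}{\mathbf D}
\newcommand{\w}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bi}{\mathbf i}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]

\begin{document}
\title{Tensor Products of Representations of $U_q(\g)$ Via Graded Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every symmetrizable Kac--Moody algebra $\g$, we construct an action of $U_q(\g)$ on the functions on the graded points of the tensor product variety over $\mathbb F_{q^2}$. Tensor products of integrable highest weight modules are realized in this space. Each element of Lusztig's canonical basis is attached to an irreducible component, and is characterized by its values there, its support, and two sums of squares. This extends Savage's construction for $\mathfrak{sl}_2$. His characterization by support alone survives when $\g$ is symmetric and all components are rigid, but fails in type $D_4$. His conjecture on intersection cohomology is false, and we prove a replacement.
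\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our aim is to describe tensor products of integrable highest weight representations of $U_q(\g)$, with their canonical bases, by functions on a quiver variety over a finite field. The variety is the tensor product variety $\T$ of \cite{Mal,N01}, whose irreducible components form the crystal of the tensor product. For $\g=\mathfrak{sl}_2$, Savage \cite{Sav} recovered the module itself. He let the quantum group act on functions on $\T(\mathbb F_{q^2})$ and used the graphical calculus to define a submodule $\Tc$. His Theorem 2.6.1 identifies the canonical basis with the elements of $\Tc$ supported on single components. As a route to other Lie algebras, he conjectured that these functions come from the intersection cohomology of the components.

Here we treat all symmetrizable Kac--Moody algebras. We work with the \emph{graded} points of $\T$; for $\mathfrak{sl}_2$ every point can be graded. Explicit Hecke operators make the space of all functions on graded points a $U_q(\g)$-module (Theorem~\ref{action}). The subspace $\Tc$ is defined by counting flags of submodules. Our main result, Theorem~\ref{main}, identifies $\Tc$ with the tensor product and characterizes its entire canonical basis. The function belonging to a component $Z$ is a positive constant on a distinguished subset of $Z$, and satisfies a triangular support condition. The sum of its squares is asymptotic to the number of points of $Z$ for one grading, and is an algebraic integer for a second grading. These properties determine it. There is no hypothesis on $\g$, on the weights, or on $Z$.

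For symmetric $\g$ we also express these functions as Fourier transforms of intersection cohomology functions (Theorem~\ref{fourier}). When all components are rigid, which includes every tensor product for $\mathfrak{sl}_2$, this recovers the exact form of Savage's characterization (Theorem~\ref{rigid}). The departures from his formulation cannot simply be undone. Without gradings no positive weights give an action on all functions, even for $\mathfrak{sl}_3$. The characterization by support alone is false for $D_4$, and the conjecture is false for $\mathfrak{sl}_2$.

At $q=1$, the action of $\g$ on constructible functions is due to Nakajima \cite{N94}. For partial flag varieties over finite fields the quantum action is that of \cite{BLM}. We know of no earlier quantum action on functions on quiver varieties of general type. The canonical basis of a tensor product has been realized by sheaves on representation spaces and by diagram algebras \cite{Zh,Li,Web,FL}, and compared with cycles on $\T$ at the classical limit \cite{FL2}. Our operators resemble those on Fock space \cite{MM}, and our use of monomials follows \cite{LLT}. The link between components and fixed loci goes back to \cite{N94,N01}. Recognizing canonical bases by their norms is an idea of Kashiwara and Lusztig \cite{L93}. Our contribution on this point is that both the norm and its bar conjugate are sums over rational points.

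Section 1 reviews canonical bases. Section 2 constructs the action and $\Tc$, and Section 3 proves the main theorem. Section 4, the only one that needs microlocal tools, treats perverse sheaves and rigid components. Section 5 contains the counterexamples.

Varieties are defined over $\bar{\mathbb F}_p$. The real number $q>1$ ranges over the square roots of the powers of $p$. Functions are complex valued, and the support of a function is the set where it is non-zero.

\section{The Quantum Group $U_q(\g)$ and its Canonical Bases}

\subsection{Quivers with Automorphism}

Fix a finite quiver with vertex set $I$ and no oriented cycles, and an automorphism $\gamma$ of it. Let $J\subset I$ represent the $\gamma$-orbits. Order the orbits so that each arrow goes from a later orbit to an earlier one. For $i\in J$ let $d_i$ be the size of its orbit and put $(\alpha_i,\alpha_i)=2d_i$. For $i\ne j$ let $-(\alpha_i,\alpha_j)$ be the number of arrows joining the two orbits. Every symmetrizable Cartan matrix has the form $a_{ij}=(\alpha_i,\alpha_j)/d_i$ \cite[14.1.2]{L93}, and $\gamma=1$ gives all symmetric ones.

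Let $\mathcal A=\Z[v^{\pm1}]$, $v_i=v^{d_i}$ and $q_i=q^{d_i}$. We use Lusztig's integral form of the quantum group, where $K_i$ acts in weight $\mu$ by $v_i^{\langle h_i,\mu\rangle}$ and
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
Its specialization over $\mathbb C$ at $v=q$ is denoted by $\U$.

Fix dominant weights $\lambda_1,\dots,\lambda_k$ with sum $\lambda$. Let $V_{\lambda_l}$ be the $\mathcal A$-form of the integrable highest weight module, with generator $\eta_l$. Put $\VV=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_k}$. Write $\VV_\nu$ for its part of weight $\lambda-\nu$ and $\VV_q$ for its specialization.

\subsection{The Canonical Basis and Monomials}\label{facts}

We need the following known facts.

(B1) \cite[27.3]{L93}, \cite{BW}. The bar involution $\Psi$ of $\VV$ commutes with $E_i,F_i$ and satisfies $\Psi(u\otimes\eta_k)=\Psi(u)\otimes\eta_k$. The canonical basis is a $\Psi$-fixed $\mathcal A$-basis. Its element $b_1\diamondsuit\cdots\diamondsuit b_k$ differs from $b_1\otimes\dots\otimes b_k$ by a $v^{-1}\Z[v^{-1}]$-combination of tensors $b_1'\otimes\dots\otimes b_k'$ with a different sequence of weights. The first factor whose weight has changed has lower weight.

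(B2) \cite[19.1, 19.3]{L93}. For the product $(\,,)$ of the standard forms on the factors, $F_i$ has adjoint $v_iK_i^{-1}E_i$. Canonical basis elements satisfy $(b,b')\in\delta_{bb'}+v^{-1}\Z[v^{-1}]$.

Order the pairs $(a,i)$, with $a=0,-1,-2,\dots$ and $i\in J$, by decreasing $a$ and then by increasing $i$. A \emph{type} is a finitely supported family $\w=(\w_1,\dots,\w_k)$ of non-negative integers, where $\w_l=(w_{l,a,i})$. Put $|\w_l|=\sum d_iw_{l,a,i}$. Order types lexicographically by $(|\w_1|,\dots,|\w_k|,\w_1,\dots,\w_k)$.

Define $m_\w\in\VV$ as follows. Start from $\eta_1$ and apply the $F_i^{(w_{1,a,i})}$ in order. Then tensor on the right with $\eta_2$, apply the $F_i^{(w_{2,a,i})}$, and so on.

(B3) Let $k=1$. The \emph{string} of a canonical basis element records the maximal powers of the operators $\tilde e_i^*$ that can be applied successively along the above sequence. Write $b_\w$ for the element with string $\w$. By \cite[14.3.2]{L93},
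\begin{equation}\label{tri}
m_\w\in b_\w+\sum_{\ba>\w}\mathcal A\,b_\ba .
\end{equation}
The crystal operators on strings are given in \cite{Kas,Nks}. They show that each non-zero string comes from another string $\w$ by adding $1$ to an entry $w_{a,i}$ for which
\begin{equation}\label{crystal}
\delta_{a,0}\langle h_i,\lambda\rangle-w_{a,i}-w_{a+1,i}-\sum_{j<i}a_{ij}w_{a,j}-\sum_{j>i}a_{ij}w_{a+1,j}>0 .
\end{equation}

For general $k$, call $\w$ a string if each $\w_l$ is one, and put $b_\w=b_{\w_1}\diamondsuit\cdots\diamondsuit b_{\w_k}$. By (B1) and the formula for $\Delta F_i$, \eqref{tri} still holds. Thus the $m_\w$ indexed by strings form an $\mathcal A$-basis of $\VV$.

\section{Functions on the Graded Tensor Product Variety}

\subsection{The Variety $\T$ and its Graded Points}

Fix an $I$-graded space $D$ with an $I$-graded flag $0=\D_0\subset\dots\subset\D_k=D$. We take $\D_l/\D_{l-1}$ to have dimension $\langle h_i,\lambda_l\rangle$ at each vertex in the orbit of $i$. Fix a basis adapted to the flag and permuted by $\gamma$. For an $I$-graded space $V$ put
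\[
X=\bigoplus_{i\to j}\Hom(V_i,V_j)\oplus\bigoplus_i\Hom(V_i,D_i),\qquad
N_i=D_i\oplus\bigoplus_{i\to j}V_j\oplus\bigoplus_{j\to i}V_j .
\]
The trace pairing identifies $X^*$ with the space of reversed arrows. For $M=(x,\xi)\in X\oplus X^*$, let $\sigma_i:V_i\to N_i$ and $\tau_i:N_i\to V_i$ collect the outgoing and incoming maps, with a minus sign on the components of $x$ in $\tau_i$.

We call $M$ a \emph{module} if all $\tau_i\sigma_i$ vanish. It is \emph{stable} if no non-zero submodule lies in $V$. A \emph{series} is a chain of submodules from $0$ to $V\oplus D$ with two kinds of step. A step labelled $i$ adds one dimension of $V_i$, and a step labelled $*$ replaces $\D_{l-1}$ by $\D_l$. The labels form the \emph{word} of the series.

The \emph{tensor product variety} $\T$ consists of the stable modules that have a series, modulo $G_V=\prod GL(V_i)$. We fix the flag, which is equivalent to letting it vary and taking $GL(D)$-invariants as in \cite{Sav}. A $\gamma$-invariant dimension vector of $V$ is identified with $\nu=\sum_{i\in J}(\dim V_i)\alpha_i$, and $\T(\nu)$ is the corresponding part of $\T$. Put
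\[
n(\nu)=\dim X-\dim G_V=(\lambda,\nu)-(\nu,\nu)/2 .
\]
\emph{Rational} means fixed by the composite of $\gamma$ with the $q^2$-power Frobenius. For a rational point, $V_i$ is defined over $\mathbb F_{q_i^2}$. By stability, there is at most one homomorphism between two points that is the identity on $D$.

A \emph{graded point} is a rational point with rational $\Z$-gradings of $V$ and $D$ such that the $\D_l$ are graded, $x$ has degree $0$, and $\xi$ has degree $1$. Degrees are written as superscripts. The grading of $D$ determines that of $V$. Let $\T^\bullet$ be the set of graded points, for all gradings of $D$. Let $\T_0$ be the subset where $D=D^0$.

\subsection{The Action of $\U$}

For $M\in\T^\bullet$ put
\begin{gather*}
N_i^a=D_i^a\oplus\bigoplus_{i\to j}V_j^a\oplus\bigoplus_{j\to i}V_j^{a+1},\\
c_{i,a}(M)=\dim N_i^a-\dim V_i^a-\dim V_i^{a+1}.
\end{gather*}
Then $\sigma_i$ has degree $0$, $\tau_i$ has degree $1$, and $\sum_ac_{i,a}=\langle h_i,\lambda-\nu\rangle$. For graded points $M'\subset M$, write $M'\subset_{i,a}M$ if $M/M'$ is a line of degree $a$ at each vertex in the orbit of $i$, and is zero elsewhere. For $i\in J$ let $K_i$ act by $q_i^{\langle h_i,\lambda-\nu\rangle}$, and define
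\begin{equation}\label{ops}
\begin{split}
F_if(M)&=\sum_a\sum_{M'\subset_{i,a}M}q_i^{\sum_{b<a}c_{i,b}(M')}f(M'),\\
E_if(M')&=\sum_a\sum_{M'\subset_{i,a}M}q_i^{-\sum_{b\ge a}c_{i,b}(M)}f(M).
\end{split}
\end{equation}

\begin{theorem}\label{action}
For each grading of $D$, these operators make the finitely supported functions on graded points an integrable $\U$-module. For the form $\sum_Mf(M)f'(M)$, the adjoint of $F_i$ is $q_i^{-1}K_iE_i$. Each non-zero matrix entry of $F_i^{(c)}$ is a power of $q$ depending only on graded dimensions.
\end{theorem}

\begin{proof}
Fix $M$ and $i$, and let $t=\sigma_i\tau_i$. As $\sigma_i$ is injective, $V_i$ is a graded subspace of $N_i$ lying between $\im t$ and $\ker t$. Replace it by any rational graded $W$ between these spaces, and make the conjugate changes along the orbit of $i$.

The result is again a graded point. Indeed, $W=\im t$ gives a submodule of $M$, which is stable and has a series. Any other choice contains this one with semisimple quotient, so it has a series too. A submodule inside $V$ meets the minimal module trivially. It is therefore concentrated on the orbit of $i$, is killed by the injective maps $\sigma$, and vanishes.

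The functions on this class of points form a tensor product over $a$. Its $a$-th factor is the space of functions on the $\mathbb F_{q_i^2}$-subspaces of $H^a=(\ker t/\im t)^a$. On that factor put
\[
Ff(W)=\sum_{W'}q_i^{-\dim W'}f(W'),\qquad Ef(W')=\sum_Wq_i^{-\operatorname{codim}W}f(W),
\]
where $W'$ is a hyperplane in $W$, and let $K=q_i^{\operatorname{codim}W-\dim W}$. The off-diagonal entries of $EF$ and $FE$ agree. At a subspace of dimension $\epsilon$ and codimension $\varphi$, the diagonal entry of $[E,F]$ is
\[
q_i^{1-\epsilon-\varphi}\,\frac{q_i^{2\varphi}-q_i^{2\epsilon}}{q_i^2-1}=[\varphi-\epsilon]_{q_i}.
\]
So each factor is a $U_{q_i}(\mathfrak{sl}_2)$-module.

Let $\epsilon_a$ and $\varphi_a$ be the dimension and codimension of $(V_i/\im t)^a$ in $H^a$. Rank-nullity gives
\begin{equation}\label{key}
c_{i,a}=\varphi_a-\epsilon_{a+1}.
\end{equation}
The exponents in \eqref{ops} are therefore
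\[
-\epsilon_a(M')+\sum_{b<a}(\varphi_b-\epsilon_b)\qquad\text{and}\qquad-\varphi_a(M)-\sum_{b>a}(\varphi_b-\epsilon_b).
\]
Thus $F_i$ and $E_i$ act through the iterates of the coproduct $F\mapsto F\otimes1+K\otimes F$, $E\mapsto E\otimes K^{-1}+1\otimes E$. This proves the $\mathfrak{sl}_2$ relations and local nilpotence. On one factor, the non-zero entries of $F^{(c)}$ are powers of $q$, since a $c$-dimensional space has $q_i^{c(c-1)/2}[c]_{q_i}!$ complete flags. The coproduct formula for divided powers gives the same for $F_i^{(c)}$. By \eqref{ops} the entries depend only on graded dimensions.

Now let $i\ne j$, and fix $M_1,M_2$. Intersection and pushout give inverse bijections between the points $M'$ with $M'\subset_{i,a}M_1$, $M'\subset_{j,b}M_2$ and the points $M''$ with $M_2\subset_{i,a}M''$, $M_1\subset_{j,b}M''$. The pushout is stable because at each vertex it agrees with $M_1$ or $M_2$.

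Let $r$ count the arrows from the orbit of $i$ to that of $j$, and let $r'$ count those in the other direction. Adding the lines $(j,b)$ increases $d_i\sum_{e\ge a}c_{i,e}$ by $r\mathbf 1_{a\le b}+r'\mathbf 1_{a<b}$. Adding the lines $(i,a)$ increases $d_j\sum_{e<b}c_{j,e}$ by the same amount. So the two paths from $M_1$ to $M_2$ have equal weight, and $[E_i,F_j]=0$.

The adjoint formula holds because the two exponents in \eqref{ops} differ by $\sum_bc_{i,b}(M')-1$. The form is positive definite on real functions, and each $\T(\nu)$ has finitely many rational points. So our space is a direct sum of simple highest weight modules, graded by $\nu$, for the relations proved so far. Their highest weights are dominant by local nilpotence. Such a module is determined by its highest weight $\mu$, so it is a quotient of the specialization of $V_\mu$. Hence all relations of $\U$ hold.
\end{proof}

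\subsection{The Space $\Tc$}

Let $C=\D_k/\D_{k-1}$. If $M^-=V\oplus\D_{k-1}$ is a submodule of $M\in\T^\bullet$, it is a graded point for $\lambda_1,\dots,\lambda_{k-1}$. For a function $f$ on such points define
\[
\iota f(M)=q^{\dim\Hom(V,C)^{\ge0}}f(M^-),
\]
and put $\iota f(M)=0$ if $M^-$ is not a submodule. Here and below, $\Hom$ and $\End$ refer to $I$-graded maps.

For $k=0$ there is a single point. Given a word $\bi$ in $J\cup\{*\}$ with $k$ stars, start from the function $1$ on that point. Read $\bi$ from the left, applying $F_i$ for each $i$ and $\iota$ for each star. The result $f_\bi$ is a weighted count of chains of graded submodules. Let $\Tc$ be the span of the $f_\bi$.

\begin{prop}
There are unique surjective $\U$-module maps $\Theta:\VV_q\to\Tc$, one for each $k$, with $\Theta(1)=1$ for $k=0$ and $\Theta(u\otimes\eta_k)=\iota\Theta(u)$.
\end{prop}

\begin{proof}
Passing from $\D_{k-1}$ to $\D_k$ multiplies the weight of an $(i,a)$-step in $E_i$ by $q_i^{-\dim C_i^{\ge a}}$. This cancels the change in the factor defining $\iota$. Hence $E_i\iota=\iota E_i$, and $\iota$ raises weights by $\lambda_k$.

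Let $\VV'_q$ be the product of the first $k-1$ factors. By the tensor identity, $\iota\Theta$ extends uniquely to a module map on $\VV_q'\otimes M(\lambda_k)$, where $M(\lambda_k)$ is the Verma module. The vector $\eta'=F_i^{\langle h_i,\lambda_k\rangle+1}\eta_k$ generates a Verma module $M'$ of negative highest weight for $U_{q_i}(\mathfrak{sl}_2)$. If $B$ is finite dimensional and $B'$ is integrable, then $\Hom(B\otimes M',B')=\Hom(M',B^*\otimes B')=0$. So the map kills $\VV_q'\otimes\eta'$ for each $i$, and factors through $\VV_q$. Its image is $\Tc$ because monomials span $\VV$.
\end{proof}

\subsection{Two Sums of Squares}

Given $\nu$, fix an integer $R>\dim V$. Grade $D$, using its basis, so that $\D_l/\D_{l-1}$ lies in degree $-lR$. Let $\T_\infty$ be the set of graded points for this grading.

\begin{prop}\label{forms}
For $u,u'\in\VV_\nu$,
\begin{align*}
\sum_{\T_0}\Theta(u)\Theta(u')&=q^{2n(\nu)}(u,u')|_{v=q},\\
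\sum_{\T_\infty}\Theta(u)\Theta(u')&=(\Psi u,\Psi u')|_{v=q^{-1}}.
\end{align*}
\end{prop}

\begin{proof}
For the form $(\,,)$, the adjoint $\pi$ of $u\mapsto u\otimes\eta_k$ satisfies
\[
\pi(u\otimes\eta_k)=u,\qquad \pi F_i=v^{-(\lambda_k,\alpha_i)}F_i\pi .
\]
These rules and the adjoint of $F_i$ determine the form, by induction on $k$ and $\nu$. By (B1), the form $\overline{(\Psi u,\Psi u')}$ obeys the same rules with $v$ and $K_i$ inverted. We check the rules for the two sums.

Suppose $M^-$ is a submodule of $M$. By stability, some path carries any given non-zero homogeneous vector of $V$ to a non-zero vector of $\D_{k-1}$, and each arrow raises degree by $0$ or $1$. So on $\T_0$ the degrees of $V$ are at most $\deg C=0$, and on $\T_\infty$ they exceed $\deg C+1$. In both cases $\xi(C)=0$ and $M=M^-\oplus C$. Let $\rho$ denote restriction of functions to these points.

On $\T_\infty$, the map $\iota$ is extension by zero and has adjoint $\rho$. We have $\rho\iota=1$ and $\rho F_i=q^{(\lambda_k,\alpha_i)}F_i\rho$. Also $F_i$ has adjoint $q_i^{-1}K_iE_i$, as required.

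On $\T_0$, the map $\iota$ is $q^{(\lambda_k,\nu)}$ times extension by zero, and $\rho F_i=F_i\rho$. Divide the sum by $q^{2n(\nu)}$. The adjoint of $\iota$ becomes $q^{-(\lambda_k,\nu)}\rho$, which obeys the rules for $\pi$. Since $n(\nu+\alpha_i)-n(\nu)=d_i(\langle h_i,\lambda-\nu\rangle-1)$, the adjoint of $F_i$ becomes $q_iK_i^{-1}E_i$.
\end{proof}

\section{The Canonical Basis and the Irreducible Components}

\subsection{The Irreducible Components of $\T$}

The \emph{socle series} of $M\in\T$ is built as follows. Start with $U=\D_1$. Run through the pairs $(a,i)$ in order. At each pair, enlarge $U$ at the vertices $i'$ in the orbit of $i$ by all $y\in V_{i'}$ whose images under outgoing maps lie in $U$. This process stabilizes at the largest submodule $M_1$ meeting $D$ in $\D_1$. Since $M$ has a series, $M_1+\D_2$ is a submodule. Repeat the process from it to obtain $M_2$, and so on.

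The increments of dimension form a family $\w=(w_{l,a,i})_{i\in I}$. Let $Z_\w$ be the set of points with increments $\w$, and put $Y_\w=Z_\w\cap\T_0$. We identify $\gamma$-invariant families with types. For $\mathfrak{sl}_2$ the $Z_\w$ are the sets used in \cite[2.5]{Sav}.

The quotient $M_l/M_{l-1}$ is a point for the single weight $\lambda_l$, with increments $\w_l$. Conversely, a direct sum of such points lies in $Z_\w$. If $M\in Y_\w$, then
\begin{equation}\label{degrees}
\text{the step $(l,a,i)$ adds exactly $(M_l/M_{l-1})_i^a$ at the vertex $i$.}
\end{equation}
To see this, reduce to $k=1$ and argue by induction. At the step $(a,i)$, the space $N_i^b$ lies in $U$ for $b\ge a$ and meets it trivially for $b<a$. The claim follows because $\sigma_i$ is injective.

\begin{lemma}\label{monomials}
For any type $\w$, the function $\Theta(m_\w)$ is supported on $\bigcup_{\ba\ge\w}Z_\ba$. At a graded point of $Z_\w$ its value is a power of $q$, determined by the graded dimensions of the socle series. It is constant on $Y_\w$.
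\end{lemma}

\begin{proof}
By Theorem~\ref{action}, the value at $M$ is a sum of powers of $q$, one for each chain of rational graded submodules with increments $\w$. By induction, each member of such a chain lies in the corresponding member of the socle series. If $M\in Z_\ba$, this gives $\ba\ge\w$. If $\ba=\w$, the socle series is the only such chain. The last assertion follows from \eqref{degrees}.
\end{proof}

\begin{theorem}\label{components}
The closures of the non-empty $Z_\w$ are the irreducible components of $\T$, and have dimension $\dim X-\dim G_V$. The rational components are those for which $\w$ is a string. For these, $Y_\w$ is non-empty for every $q$.
\end{theorem}

\begin{proof}
We use the dimension count of \cite[\S12]{L91}. Drop stability and the quotient by $G_V$. Consider the modules that are exhausted by the above procedure along a given finite word, with given increments. We claim that this set is empty, or irreducible of dimension $\dim X$.

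Argue by induction on the word. If it begins with a star, the set is the product of $\Hom(V,\D_1)$ with the set for $M/\D_1$. If it begins with $i$, with increment $c$, then $M/\ker\sigma_i$ lies in the open part of the smaller set where $\sigma_i$ is injective. To recover $M$ we choose $\ker\sigma_i$ in a Grassmannian, and then a lift of $\tau_i$ in an affine space. This adds
\[
c(\dim V_i-c)+c(\dim N_i-\dim V_i+c)=c\dim N_i
\]
dimensions, which is the change in $\dim X$. The claim follows. Stability is open and $G_V$ acts freely on stable modules, so the first assertion holds. A component is rational exactly when $\w$ is $\gamma$-invariant.

Next we show that $Y_\w\ne\emptyset$ for strings. By taking direct sums we may assume $k=1$. For $M\in Y_\w$, the left side of \eqref{crystal} is $c_{i,a}(M)$, by \eqref{degrees}. If it is positive then $\varphi_a>0$ by \eqref{key}, so $M\subset_{i,a}M''$ for some $M''$. Now use (B3) and induction.

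Finally, let $\w$ be any type with $Z_\w\neq\emptyset$. For large $q$ there is a rational $M\in Z_\w$. We construct a point of $Y_\w$, again reducing to $k=1$. Let $U^a$ be the member of the socle series reached after all pairs $(a,i)$. Our order on $J$ gives $xU^a\subset U^a$ and $\xi U^a\subset U^{a+1}$. In the associated graded module each $\sigma_i$ is injective, because each step of the socle series was maximal. So this module lies in $Y_\w$.

By Lemma~\ref{monomials}, the $m_\w$ with $Z_\w\ne\emptyset$ are thus linearly independent. Those indexed by strings already form a basis, so there are no others.
\end{proof}

\subsection{Characterization of the Canonical Basis}

For a string $\w$ put $g_\w=\Theta(b_\w)$. An element $u\in\VV$ gives one function $\Theta(u)$ for each $q$.

\begin{theorem}\label{main}
Let $\g$ be symmetrizable. For every $q$, the map $\Theta:\VV_q\to\Tc$ is an isomorphism of $\U$-modules, and restriction from $\Tc$ to $\T_0$ is injective. The functions in $\Tc$ with values in $\Z[q^{\pm1}]$ are exactly the $\Z[q^{\pm1}]$-combinations of the $g_\w$.

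For each rational component $\overline{Z_\w}$ of $\T(\nu)$, the canonical basis element $b_\w$ is the only $u\in\VV_\nu$ for which $g=\Theta(u)$ has the following properties.
\begin{enumerate}
\item The function $g$ is a positive constant on $Y_\w$.
\item The support of $g$ lies in $\bigcup_{\ba\ge\w}Z_\ba$.
\item As $q\to\infty$, the sum $\sum_{\T_0}g^2$ is asymptotic to the number of rational points of $\overline{Z_\w}$.
\item For every $q$, the sum $\sum_{\T_\infty}g^2$ is an algebraic integer.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{tri} and Lemma~\ref{monomials}, $g_\w$ satisfies (2) and agrees with $\Theta(m_\w)$ on $Z_\w$. So it satisfies (1). Choose a point in each $Y_\ba$, using Theorem~\ref{components}. The matrix of values of the $g_\w$ at these points is triangular, with powers of $q$ on the diagonal. All values of the $g_\w$ lie in $\Z[q^{\pm1}]$, since this holds for monomials. The first paragraph follows.

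The number of rational points of $\overline{Z_\w}$ is asymptotic to $q^{2n(\nu)}$. By Proposition~\ref{forms}, (3) says that $(u,u)\to1$ as $v\to\infty$. Write $u=\sum c_\ba b_\ba$ with $c_\ba\in\mathcal A$. By (B2), the leading coefficient of $(u,u)$ is a sum of squares of leading coefficients of the $c_\ba$. Hence (3) holds exactly when all $c_\ba$ lie in $\Z[v^{-1}]$ and $\sum c_\ba(\infty)^2=1$.

An element of $\mathcal A$ takes algebraic integer values at all our $q$ exactly when it lies in $\Z[v]$. This follows from the $p$-adic valuation of its lowest term for large $q$. So (4) says that $(\Psi u,\Psi u)\in\Z[v^{-1}]$. By (B2) again, this holds exactly when all $c_\ba$ lie in $\Z[v]$.

Therefore (3) and (4) together hold exactly when $u=\pm b_\ba$ for some $\ba$. Conditions (1) and (2) then force $\ba=\w$ and the positive sign.
\end{proof}

\section{Perverse Sheaves and Rigid Components}

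In this section $\gamma=1$.

\subsection{A Fourier Transform Formula}

Let $G$ be the product of $G_V$ with the stabilizer of the flag in $\prod GL(D_i)$. It is the unit group of an algebra $\mathfrak a$. Stabilizers of points of $X\oplus X^*$ are also unit groups of algebras, hence smooth and connected. Let $\mu:X\oplus X^*\to\mathfrak a^*$ be the moment map. It vanishes on modules with a series.

For a word $\bi$, consider the smooth variety of pairs consisting of $y\in X$ and a $y$-stable flag with word $\bi$. Let $e$ be its dimension. Let $L_\bi$ be the direct image on $X$ of its constant perverse sheaf, normalized so that the trace function counts flags with the factor $q^{-e}$.

We use the theorem of \cite{FL} (see also \cite{Zh,Li}) in the following form. There are distinct simple perverse sheaves $P_\w$ such that, if the monomial with word $\bi$ equals $\sum c_\w b_\w$, then $P_\w$ has graded multiplicity $c_\w$ in $L_\bi$. The other simple summands are \emph{negligible}: each occurs in a Lusztig complex for flags whose smallest non-zero member lies in $V$. The decomposition is compatible with Frobenius \cite{L98}.

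We also use the singular support $SS(\cF)\subset X\oplus X^*$ \cite{Bei,Bar}. It has pure dimension $\dim X$, is compatible with smooth pullback, and satisfies the usual estimate for proper direct images. Thus $SS(\cF)\subset\mu^{-1}(0)$ for equivariant $\cF$. Moreover, $SS(L_\bi)$ consists of modules with a series, and the singular support of a negligible sheaf contains no stable module. The vanishing cycles $\phi_\xi\cF$ are supported on $\{y:(y,\xi)\in SS(\cF)\}$. For perverse $\cF$ they are non-zero at each isolated point of this set lying in $\xi^{-1}(0)$. This is the Milnor formula \cite[Theorem 5.9, Proposition 5.14]{Sai}, which applies over $\Ql$ by \cite{Bar}.

Fix gradings of $V$ and $D$ compatible with the flag, and let $M=(x,\xi)\in X^0\oplus(X^*)^1$. With $\mathcal L$ an Artin--Schreier sheaf, put
\[
A=x+X^{<0},\qquad \Phi_M(\cF)=H_c^*(A,\cF\otimes\xi^*\mathcal L).
\]
This is an analogue of a twisted Jacquet functor. Call $M$ \emph{rigid} if $\mu(M)=0$ and $\dim GM=\dim X$. The orbit is then Lagrangian, so $\ker d\mu_M=\mathfrak aM$.

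\begin{prop}\label{ss}
Let $\cF$ be $G$-equivariant. If $\Phi_M(\cF)\ne0$ then $M\in SS(\cF)$. The converse holds if $\cF$ is perverse and $M$ is rigid.
\end{prop}

\begin{proof}
The grading defines a cocharacter of $G$. It contracts $A$ to $x$ and scales $\xi:X\to\mathbb A^1$ with weight $\pm1$. Write $j$ for $\Gm\subset\mathbb A^1$ and for its pullback to $X$. Let $\mathcal C$ be the cone of $\cF\otimes\xi^*j_*\Ql\to j_*j^*\cF$. It is the complex of derived inertia invariants of $\phi_\xi\cF$.

Since $\xi$ vanishes on $X^{\ge0}$, the $!$-restriction of $j_*j^*\cF$ to that space is zero. Braden's theorem \cite{Br} gives $H_c^*(A,j_*j^*\cF)=0$. Put $K=\xi_!(\cF|_A)$. Up to shift,
\[
H_c^*(A,\mathcal C)=H_c^*(\mathbb A^1,K\otimes j_*\Ql),\qquad \Phi_M(\cF)=H_c^*(\mathbb A^1,K\otimes\mathcal L).
\]
By equivariance, $K$ is an extension of $j_!B$ by a constant complex, where $B$ is constant. Both expressions vanish on constant complexes, and each vanishes on $j_!B$ only if $B=0$. Hence $\Phi_M(\cF)=0$ exactly when $H_c^*(A,\mathcal C)=0$.

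The set $\{y:(y,\xi)\in SS(\cF)\}$ is closed and $\Gm$-stable. If it misses $x$, it misses $A$. This proves the first assertion.

For the converse, let $H$ be the stabilizer of $\xi$, and let $N=\{y:\mu(y,\xi)=0\}$, a graded subspace of $X$. Rigidity gives $N=\operatorname{Lie}(H)x$. So $Hx$ is open in $N$, and by contraction it contains the affine space $A\cap N$. The complex $\mathcal C$ is supported on $N$ and has constant cohomology sheaves on $Hx$. It therefore suffices to show that $\mathcal C_x\ne0$.

Choose a graded complement $N'$ to $N$. Let $S\subset x+N'$ be the open $\Gm$-stable neighbourhood of $x$ over which $H\times S\to X$ is smooth. As $\cF$ and $\xi$ are $H$-invariant, smooth pullback shows that $\cF|_S$ is perverse up to shift, that $x$ is the only characteristic point of $\xi|_S$, and that restriction to $S$ commutes with $\phi_\xi$. Thus $(\phi_\xi\cF)_x\neq0$. (If $\xi=0$, then $S$ is a point and this is immediate.)

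Compactifying $\xi|_S$ exhibits this isolated stalk as a direct summand of the vanishing cycles of $\xi_!(\cF|_S)$. That complex is constant on $\Gm$ by equivariance. So inertia acts unipotently on the stalk, and $\mathcal C_x\ne0$.
\end{proof}

\begin{theorem}\label{fourier}
Put $\kappa(M)=\dim X^{\ge0}-\dim\End(V)^{>0}$. For every string $\w$ and every $M\in\T^\bullet$ of the same dimension vector,
\[
g_\w(M)=q^{\kappa(M)}\tr(\mathrm{Fr},\Phi_M(P_\w)),
\]
where the trace is alternating. In particular $g_\w$ is supported on $SS(P_\w)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{ss}, negligible sheaves contribute nothing at stable points. So it suffices to prove the formula for $f_\bi$ and $L_\bi$, which we do by induction on the word. Appending a star extends the trace function by zero and increases $\kappa$ by $\dim\Hom(V,C)^{\ge0}$. This agrees with $\iota$.

Put $O=D_i\oplus\bigoplus_{i\to j}V_j$. Appending $i$ sums the trace function over the $y$-stable hyperplanes $V_i'\subset V_i$, with the factor $q^{-\dim V_i'-\dim O}$. The group $1+\End(V)^{<0}$ preserves $A$. It also preserves $\xi|_A$, because $\mu(M)=0$. Each of its orbits on hyperplanes contains exactly one graded hyperplane. If that hyperplane has quotient of degree $a$, the orbit has $q^{2\dim V_i^{>a}}$ points.

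For a graded $V_i'$, sum over the values of $y\in A$ on a homogeneous complement. This gives $q^{2\dim O^{<a}}$ if $V_i'$ defines a submodule $M'$, and zero otherwise. Finally,
\[
\kappa(M)-\kappa(M')=\dim O^{\ge a}+\sum_{j\to i}\dim V_j^{\le a}-\sum_{b\ne a}\dim V_i^b .
\]
These four exponents add up to $\sum_{b<a}c_{i,b}(M')$, as in \eqref{ops}.
\end{proof}

\subsection{Rigid Components}

The relevance of dense orbits to canonical bases was pointed out in \cite{GLS}. The next proof adapts an idea of \cite[Theorem 3.2]{KKKO}, where a module with scalar $R$-matrix is shown to be simple.

\begin{lemma}\label{double}
Let $M$ be rigid, and let $P,P'$ be simple perverse sheaves occurring in $L_\bi,L_{\bi'}$. If $\Phi_M(P)$ and $\Phi_M(P')$ are both non-zero, then $P\cong P'$.
\end{lemma}

\begin{proof}
Replace $V,D$ by $V\oplus V,D\oplus D$, and write points of the enlarged space as $2\times2$ matrices $y$ over $X$. Let $\cF$ be the complex whose word concatenates the corresponding star-free segments of $\bi$ and $\bi'$. Let $\mathcal G$ be $\cF$ twisted by the pullback of $\mathcal L$ under $\xi(y_{11}+y_{22})$. It is $GL_2$-equivariant. Let $T$ be the diagonal torus of $SL_2$, with $H_T^*(\mathrm{pt})=\Ql[z]$, and let $\varsigma\in GL_2$ swap the two copies. For $s\ge0$ put
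\[
A_s=\begin{pmatrix}A&X^{<-s}\\X^{<s}&A\end{pmatrix}.
\]
Let $H_s$ be the image of $H^*_{c,T}(A_s,\mathcal G)$ under restriction to $H^*_{c,T}(A\times A,\mathcal G)[z^{-1}]$.

We claim that $H_{s+1}=z^eH_s$ for some integer $e$. Let $Y$ consist of the pairs $(y,\xi')$ with
\[
y_{11},y_{22}\in A,\quad y_{12}\in X^{<-s},\quad y_{21}\in X^{\le s},\quad \xi'\in(X^*)^{s+1}.
\]
On $Y$, twist $\mathcal G$ further by $\xi'(y_{12})$. Integration over $\xi'$ forces $y\in A_{s+1}$. So the image of the cohomology of $Y$ in that of $A_{s+1}\times\{0\}$ is the image of multiplication by an Euler class. This class is a non-zero multiple of a power of $z$.

Next project $Y$ to $m'=(y_{21}^s,\xi')$, and lower the grading of the second copy by $s$. The cohomology of a fibre is $\Phi(\cF)$ at the point $\left(\begin{smallmatrix}M&0\\m'&M\end{smallmatrix}\right)$. By Proposition~\ref{ss} it vanishes unless $d\mu_M(m')=0$, that is, unless $m'\in\mathfrak a^sM$. Over this subspace, conjugation by lower unitriangular matrices trivializes the family $T$-equivariantly. So the image in the cohomology of the fibre $A_s$ over $0$ is again the image of a power of $z$. Both restrictions are compatible with restriction to $A\times A$, which proves the claim.

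The connected group $GL_2$ preserves $A_0$. So $\varsigma$ acts trivially on $H_c^*(A_0,\mathcal G)$, and hence on $H_0/zH_0$. Since $\varsigma z=-z$, it preserves each $H_s$ and acts on $H_s/zH_s$ by a sign.

For large $s$, the set $A_s$ consists of all lower triangular matrices with diagonal in $A\times A$. Its cohomology is then computed by Lusztig's restriction $K$ of $\cF$ to $X\times X$. By the purity argument of \cite[9.2]{L93}, which applies $T$-equivariantly, $K$ is a sum of shifts of external products of complexes $L$, including $L_\bi\boxtimes L_{\bi'}$. So a shift of $P\boxtimes P'$ is a summand. Since $T$ has finite stabilizers off the diagonal matrices, the map $K\to\cF|_{X\times X}$ becomes invertible after inverting $z$. Thus $H_s$ has a summand $(\Phi_MP\otimes\Phi_MP')[z]$.

On localized cohomology, $\varsigma$ is the swap followed by a degree zero morphism $\varsigma^*K\to K$ defined after inverting $z$. Its entry for the chosen summand has the form
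\[
\sum_{j\ge0}z^{-j}r_j,\qquad r_j\in\operatorname{Ext}^{2j}(P'\boxtimes P,P\boxtimes P').
\]
As $\varsigma$ acts by a sign modulo $z$, we get $r_0(u'\otimes u)=\pm u\otimes u'$ for homogeneous $u\in\Phi_MP$ and $u'\in\Phi_MP'$. So $r_0\ne0$, and $P\cong P'$.
\end{proof}

Call $M,M'\in\T$ \emph{equivalent} if $M/\D_1$ and $M'/\D_1$ are isomorphic as modules with a flag. A component is \emph{rigid} if it has a dense equivalence class. The graded points of that class are its \emph{dense points}.

\begin{theorem}\label{rigid}
A rigid component $\overline{Z_\w}$ has dense points. At each of them, $g_\w$ is a power of $q$ and all other $g_\ba$ vanish. If all components of $\T(\nu)$ are rigid, the elements of $\Tc$ supported on $\overline{Z_\w}$ are exactly the multiples of $g_\w$.
\end{theorem}

\begin{proof}
Use bars for the data attached to $D/\D_1$. The dense class is the stable part of $\bar O\times\Hom(V,\D_1)$, modulo $G_V$, for a $\bar G$-orbit $\bar O$. By Theorem~\ref{components}, $\dim\bar O=\dim\bar X$. The orbit is preserved by Frobenius and by scaling $\xi$.

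By Lang's theorem $\bar O$ has a rational point $\bar M$. Its stabilizer in $\bar G\times\Gm$ maps onto $\Gm$. So a rational cocharacter grades $\bar M$ with $x$ of degree $0$ and $\xi$ of some degree $r>0$. Replacing each degree $a$ by $\lfloor a/r\rfloor$ makes $r=1$. Now grade $\D_1$ and choose a degree zero map $V\to\D_1$ that is injective on each $\ker\bar\sigma_i$. This is possible because some ungraded map has that property. We obtain a dense point.

Let $M$ be any dense point. Then $M\in Z_\w$, so $g_\w(M)$ is a power of $q$ by \eqref{tri} and Lemma~\ref{monomials}. Each $P_\ba$ occurs for a word beginning with a star, so it is a shifted pullback from $\bar X$. We may therefore apply Proposition~\ref{ss} and Lemma~\ref{double} to $\bar M$. For $\ba\ne\w$ they give $\Phi_M(P_\ba)=0$ and $M\notin SS(P_\ba)$. Hence $g_\ba(M)=0$.

By purity of dimension, the stable part of $SS(P_\ba)$ is a union of components of $\T$. If all are rigid, only $\overline{Z_\ba}$ can occur, so $g_\ba$ is supported there. Components are unions of equivalence classes, so a dense point lies on only one of them. Evaluation at dense points now gives uniqueness.
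\end{proof}

All components are rigid when there are finitely many equivalence classes. For $\mathfrak{sl}_2$ this always holds. There a point is a pair $(W,t)$ with $t\in\Hom(D/W,W)$, and the stabilizer of $W$ and the flag has finitely many orbits on such maps. It also holds for all products of two representations of $\mathfrak{sl}_3$, and for single representations of $\mathfrak{sl}_4$ and $\mathfrak{sl}_5$. In these cases $M/\D_1$ is a module for the preprojective algebra of type $A_4$, which has finite representation type \cite{GLS}.

To compare with \cite{Sav}, grade $(W,t)$ by putting $\ker t$ in degree $0$ and a complement compatible with the flag in degree $-1$. Any two complements are conjugate under an automorphism of the point and the flag. Then $c_{-1}=\operatorname{rank}t-\dim W$ and $c_0=\dim\ker t-\dim W$, so \eqref{ops} gives exactly Savage's operators. Theorems \ref{main} and \ref{rigid} then yield the statement of his Theorem 2.6.1, with our $\Tc$ in place of the one built from the graphical calculus.

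\section{Three Counterexamples}

\subsection{Ungraded Points}

\begin{prop}
Let $\g=\mathfrak{sl}_3$, $k=1$ and $\lambda=3\omega_1+3\omega_2$. No positive weights on the pairs $M'\subset M$ of codimension one make the Hecke sums a $\U$-action on all functions on $\T(\mathbb F_{q^2})$, with $\T(\nu)$ in weight $\lambda-\nu$.
\end{prop}

\begin{proof}
Let $e(M',M)$ be the product of the weights of a pair in $E_i$ and in $F_i$. For a square $M'\subset M_1,M_2\subset M''$ with $M_1\neq M_2$, the off-diagonal commutation relations give
\[
e(M',M_1)\,e(M',M_2)=e(M_1,M'')\,e(M_2,M'').
\]
If $M''/M'$ lies at one vertex, there are at least three intermediate points. Positivity then forces $e(M',M_1)=e(M_1,M'')$. So $e$ is constant along each complete flag in $\ker t/\im t$. If this space has dimension $n\ge3$, adjacent flags share a step, and $e$ is constant throughout. The diagonal relation at the zero subspace gives $e=q^{1-n}$.

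Now take the square in which $V$ has dimensions $0,\alpha_1,\alpha_2,\alpha_1+\alpha_2$. Its lower sides have $n=3$ and its upper sides have $n=4$. So $q^{-4}=q^{-6}$, which is false.
\end{proof}

\subsection{A Non-Rigid Component}

\begin{prop}
Let $\g$ have type $D_4$ with central vertex $0$, and let $k=1$ and $\lambda=2\omega_0$. There are a component $Z$, all of whose rational points lie in $\T_0$, and a word $\bi$ with the following property. On any given dense open subset of $Z$, the function $f_\bi$ is non-constant for large $q$.
\end{prop}

\begin{proof}
Orient all arrows towards $0$. Put a copy of the plane $D$ in degree $0$ at every vertex, with $x$ the identity. Let $V_0^{-1}$ be any plane $W$ in the kernel $D\otimes\bar{\mathbb F}_p^2$ of the sum map $D^3\to D$. These modules form a copy $Z$ of $Gr(2,4)$. It is a component because $n(\nu)=4$.

Take $\bi=(*,0,1,2,3,0,0,1,2,3,0)$. The first five steps of a series choose a line $L\subset D$. The next two are possible exactly when $W$ meets $L\otimes\bar{\mathbb F}_p^2$ non-trivially, and the series can then be completed. So $f_\bi(W)\neq0$ exactly when such a rational line exists. The pairs $(W,L)$ form an irreducible, generically \'etale double cover of $Z$. By the Chebotarev theorem, both cases occur in any dense open subset for large $q$.
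\end{proof}

Hence in this example $\Tc$ has no basis whose elements are supported on single components and generically constant on them, uniformly in $q$.

\subsection{The Intersection Cohomology Conjecture}

\begin{prop}
Conjecture 2.7.1 of \cite{Sav} is false for $\mathbf d=(2,2)$ and $\w=(1,1)$. It fails for every extension of the canonical basis function from the locus $t=0$.
\end{prop}

\begin{proof}
The canonical basis element is
\[
F(F\eta_1\otimes\eta_2)=F\eta_1\otimes F\eta_2+(v^{-1}+v^{-3})F^{(2)}\eta_1\otimes\eta_2 .
\]
On $t=0$, its function in \cite{Sav} is proportional to the number of lines in $W\cap\D_1$. So its value at $W=\D_1$ is $1+q^2$ times its value where $\dim(W\cap\D_1)=1$.

Near $W=\D_1$, the component is the conormal variety of the cone of singular $2\times2$ matrices. The conormal line at a non-zero $y$ is spanned by its adjugate, which is linear in $y$. So the component is locally $\{(ay,by):\operatorname{rank}y\le1\}$, the cone over the Segre embedding of $(\mathbb P^1)^3$. Its intersection cohomology stalk at the vertex is the primitive cohomology of $(\mathbb P^1)^3$. This has dimensions $1$ and $2$ in degrees $0$ and $2$. The conjecture would therefore give the ratio $1+2q^2$.
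\end{proof}

\end{document}
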